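\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cb}{\mathrm{cb}}

\begin{document}

\title[Tensor powers of Werner--Holevo channels]{Tensor powers of Werner--Holevo channels and the asymptotic quantum Birkhoff property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In odd dimension $n$, the antisymmetric Werner--Holevo channel is not a mixture of unitary conjugations. We prove that for every odd $n\geq 9$ its $k$-th tensor power approaches such mixtures exponentially fast in the completely bounded norm. For all odd $n\geq 113$, and for $n=17,25,33,\ldots$, we compute the distance exactly: it is $0$ for even $k$ and $2n^{-k}$ for odd $k$. We then decide the asymptotic quantum Birkhoff property for every mixture of the symmetric and antisymmetric Werner--Holevo channels, in every dimension, except for the antisymmetric channels in dimensions $5$ and $7$.
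\end{abstract}

\maketitle

\section{Introduction}

Birkhoff's theorem on doubly stochastic matrices does not extend to unital quantum channels: from dimension three on, such a channel need not be a convex combination of unitary conjugations \cite{LS}. Smolin, Verstraete and Winter \cite{SVW} suggested that the theorem might be restored in the limit of many copies, in the sense that the distance from $T^{\otimes k}$ to these convex combinations tends to zero. A channel for which this happens is said to have the \emph{asymptotic quantum Birkhoff property} (AQBP). The main test case has been the family
\[
T_{n,\lambda}=\lambda W_n^++(1-\lambda)W_n^-,\qquad
W_n^\pm(x)=\frac{\Tr(x)1\pm x^t}{n\pm1},\qquad 0\le\lambda\le1,
\]
built from the channels of Werner and Holevo \cite{WH}. For odd $n$ the channel $W_n^-$ is not mixed unitary. Mendl and Wolf \cite{MW} showed that $T_{3,\lambda}$ is mixed unitary exactly when $\lambda\geq1/3$, and that its tensor square is mixed unitary for some smaller values of $\lambda$. Haagerup and Musat \cite{HM1} disproved the general conjecture by showing that the AQBP implies factorizability. In \cite{HM2} they proved that the converse fails, that $W_n^-$ is factorizable for odd $n\geq5$, that $T_{3,\lambda}$ is factorizable exactly when $\lambda\geq2/27$, and that it has the AQBP when $\lambda\geq1/4$. To our knowledge, the AQBP has not been decided for $W_n^-$ in any odd dimension $n\geq 5$.

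We show that $W_n^-$ has the AQBP for every odd $n\geq9$ (section \ref{sec:main}). For all large odd $n$ we find the exact distance for every tensor power (section \ref{sec:exact}); in particular, two copies of $W_n^-$ are already mixed unitary. The difficulty is that the Kraus operators of $(W_n^-)^{\otimes k}$ are antisymmetric in each tensor factor separately, so that no factor can be given up to serve as an ancilla. Instead we cut the set of basis vectors into boxes, and place the ancilla in a factor that changes from box to box. A separate argument, valid for channels of full Choi rank, treats the rest of the family (section \ref{sec:cov}). It shows that in dimension three the AQBP holds exactly when $\lambda\geq2/27$, the endpoint included.

Our classification of the family $T_{n,\lambda}$ falls short by two channels: we do not decide the AQBP for $W_5^-$ and $W_7^-$. We use the results of \cite{HM1,HM2} without proof only for the necessity of the condition $\lambda\geq 2/27$ and for the comparison with factorizability.

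Section \ref{sec:prel} fixes notation and reduces the distance to an extremal problem about a single unitary. Section \ref{sec:main} states some auxiliary constructions and derives the main theorem from them. Sections \ref{sec:exact} and \ref{sec:cov} contain the exact formula and the applications to covariant channels. The constructions themselves are carried out in section \ref{sec:tech}.

\section{Preliminaries}\label{sec:prel}

We write $M_n$ for the complex $n\times n$ matrices, $e_{ij}$ for the matrix units, $x^t$ for the transpose, and $\tau=\frac1n\Tr$. We regard $M_n$ as a Hilbert space with norm $\|x\|_2=\tau(x^*x)^{1/2}$. It is the orthogonal sum of the space $\cS_n$ of symmetric matrices and the space $\cA_n$ of antisymmetric matrices. The latter is spanned by the elements $E_{ij}=e_{ij}-e_{ji}$. For $K\in M_n$ we put $\ad(K)(x)=K^*xK$.

\subsection{Mixed unitary and factorizable channels}

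By a \textbf{channel} we mean a unital, trace preserving, completely positive map on $M_n$. A channel is \textbf{mixed unitary} if it belongs to the compact convex set
\[
\MU(n)=\mathrm{conv}\{\ad(u):\ u\in U(n)\}.
\]
Compositions and tensor products of mixed unitary channels are mixed unitary, and so is the completely depolarizing channel $S_n(x)=\tau(x)1$. We put
\[
d(T)=\min\{\|T-\Psi\|_{\cb}:\ \Psi\in\MU(n)\}.
\]
Thus $T$ has the \textbf{AQBP} if $d(T^{\otimes k})\to0$ as $k\to\infty$. The function $d$ is convex, and $d(T\otimes\Psi)\le d(T)$ when $\Psi$ is mixed unitary.

A channel is \textbf{factorizable} (see \cite{AD,HM1}) if it has the form
\[
T_u(x)=(\id\otimes\tau_{\mathcal N})(u^*(x\otimes1)u)
\]
for a von Neumann algebra $\mathcal N$ with a faithful normal tracial state $\tau_{\mathcal N}$ and a unitary $u\in M_n\otimes\mathcal N$. When $\mathcal N=M_r$ we have
\begin{equation}\label{eq:ancilla}
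T_u\otimes S_r=(\id\otimes S_r)\circ\ad(u)\circ(\id\otimes S_r)\in\MU(nr).
\end{equation}

\begin{theorem}\label{thm:HM}
{\rm (Haagerup and Musat.)}
\begin{enumerate}
\item Every channel with the AQBP is factorizable \cite[section 6]{HM1}.
\item $T_{3,\lambda}$ is factorizable if and only if $\lambda\geq2/27$ \cite[section 5]{HM2}.
\end{enumerate}
\end{theorem}

\subsection{Choi operators and averaging}\label{sec:choi}

The \textbf{Choi operator} of a channel $T=\sum_i\ad(K_i)$ on $M_n$ is the positive operator $C_T=\sum_i|K_i\rangle\langle K_i|$ on the Hilbert space $M_n$. Identify $K\in M_n$ with $(K\otimes1)\xi\in\C^n\otimes\C^n$, where $\xi=n^{-1/2}\sum_ie_i\otimes e_i$. Then
\begin{equation}\label{eq:choi}
\Tr(YC_T)=\langle(T\otimes\id)(Y)\xi,\xi\rangle
\end{equation}
for every operator $Y$. So $C_T$ has trace one, depends affinely on $T$, and determines $T$. The Choi operators of $W_n^+$ and $W_n^-$ are the normalized projections onto $\cS_n$ and $\cA_n$.

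Under the action $K\mapsto gKg^t$ of $U(n)$, the spaces $\cS_n$ and $\cA_n$ are irreducible and inequivalent. By Schur's lemma, the Haar average of $\ad(gg^t)$ is $W_n^+$, which is therefore mixed unitary. The next lemma applies to tensor powers the averaging method of \cite{VW,MW,HM2}.

\begin{lemma}\label{lem:dist}
Let $n\geq2$, and let $P$ be the orthogonal projection of $M_n^{\otimes k}$ onto $\cA_n^{\otimes k}$. Then
\[
d\big((W_n^-)^{\otimes k}\big)=2\Big(1-\max_{u\in U(n^k)}\|Pu\|_2^2\Big).
\]
If $n$ and $k$ are odd, this number is at least $2n^{-k}$.
\end{lemma}

\begin{proof}
Let $p$ denote the maximum. Apply \eqref{eq:choi} with the unitary $Y=2P-1$. The value is $1$ for $(W_n^-)^{\otimes k}$, and at most $2p-1$ for a mixed unitary channel. Hence the distance is at least $2(1-p)$.

The group $U(n)^k$ acts on $M_n^{\otimes k}$ by $K\mapsto gKg^t$, where $g=g_1\otimes\cdots\otimes g_k$. The $2^k$ tensor products of copies of $\cS_n$ and $\cA_n$ are pairwise inequivalent irreducible subspaces. Let $P_\sigma$, $\sigma\in\{+,-\}^k$, be the corresponding projections. For a unitary $u$, Schur's lemma applied to Choi operators gives
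\[
\int\ad(gug^t)\,dg=\sum_\sigma\|P_\sigma u\|_2^2\ W_n^{\sigma_1}\otimes\cdots\otimes W_n^{\sigma_k}.
\]
This channel is mixed unitary and lies within $2(1-\|Pu\|_2^2)$ of $(W_n^-)^{\otimes k}$. The formula follows.

If $n$ and $k$ are odd, then $K=Pu$ is an antisymmetric matrix of odd order $n^k$, so it is singular. By the Cauchy--Schwarz inequality,
\[
\|K\|_2^2=\tau(K^*u)\le\tau(|K|)\le(1-n^{-k})^{1/2}\|K\|_2 .
\]
Hence $p\le1-n^{-k}$.
\end{proof}

\section{The asymptotic Birkhoff property of Werner--Holevo channels}\label{sec:main}

By Lemma \ref{lem:dist}, we need unitaries close to $\cA_n^{\otimes k}$. We shall assemble them from unitaries that lie exactly in smaller tensor products. The building blocks are listed in Proposition \ref{prop:blocks} and their arrangement is described in Lemma \ref{lem:pinwheel}. We postpone both proofs to section \ref{sec:tech}.

\begin{definition}
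Let $r\geq1$. A tuple $\bar n=(n_1,\ldots,n_k)$ of positive integers is {\bf $r$-admissible} if the space
\[
\cA_{n_1}\otimes\cdots\otimes\cA_{n_k}\otimes M_r
\]
contains a unitary. It is {\bf admissible} if it is $1$-admissible.
\end{definition}

The order of the entries is irrelevant. We allow the empty tuple, which is $r$-admissible for every $r$.

\begin{lemma}\label{lem:rules}
The following rules hold.
\begin{enumerate}
\item If $m$ is even, then $(m)$ is $r$-admissible for every $r$.
\item If $\bar n$ is both $r$-admissible and $r'$-admissible, then it is $(r+r')$-admissible. If $(m,\bar n)$ and $(m',\bar n)$ are $r$-admissible, then so is $(m+m',\bar n)$.
\item If $\bar m$ and $\bar n$ are $r$-admissible, then so is their concatenation $(\bar m,\bar n)$.
\item If $\bar n$ is $r$-admissible, then $(\bar n,2r)$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take $(E_{12}+E_{34}+\cdots+E_{m-1,m})\otimes1$. For (2), take direct sums in the factor concerned.

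For (3), let $u=\sum_ia_i\otimes x_i$ and $v=\sum_jb_j\otimes y_j$ be unitaries for $\bar m$ and $\bar n$, with $x_i,y_j\in M_r$. Then
\[
\sum_{i,j}a_i\otimes b_j\otimes x_iy_j=\Big(\sum_ia_i\otimes1\otimes x_i\Big)\Big(\sum_j1\otimes b_j\otimes y_j\Big)
\]
is a unitary in the required space.

For (4), let $u$ be a unitary for $\bar n=(n_1,\ldots,n_k)$, and let $u'$ be its partial transpose in the factor $M_r$. Transposing any one of the first $k$ factors changes the sign of $u$. Hence $u'=(-1)^ku^t$, and $u'$ is unitary. It follows that
\[
w=u\otimes e_{12}-u'\otimes e_{21}\in\cA_{n_1}\otimes\cdots\otimes\cA_{n_k}\otimes(M_r\otimes M_2)
\]
is unitary. Its partial transpose in $M_r\otimes M_2=M_{2r}$ is $u'\otimes e_{21}-u\otimes e_{12}=-w$, so $w\in\cA_{n_1}\otimes\cdots\otimes\cA_{n_k}\otimes\cA_{2r}$.
\end{proof}

Part (1) of the next proposition is due to Haagerup and Musat \cite{HM2}.

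\begin{proposition}\label{prop:blocks}
\mbox{}
\begin{enumerate}
\item The tuple $(5)$ is $4$-admissible.
\item The tuple $(5,5)$ is $2$-admissible.
\item The tuple $(17,17)$ is admissible.
\end{enumerate}
\end{proposition}

Let $X$ be a finite set. A \textbf{box} in $X^k$ is a product $B_1\times\cdots\times B_k$ of nonempty subsets of $X$. Its \textbf{sides} are the numbers $|B_j|$, and we call the box admissible if its tuple of sides is admissible.

Suppose now that $X=\{-a,\ldots,b\}\subset\Z$, with $a,b\geq1$. For a sign vector $\epsilon\in\{-1,1\}^k$ put $\epsilon_0=(-1)^k\epsilon_k$ and
\[
I(\epsilon)=\{j\in\{1,\ldots,k\}:\ \epsilon_j=\epsilon_{j-1}\}.
\]
We associate with $\epsilon$ the box
\[
B_\epsilon=\{x\in X^k:\ \epsilon_jx_j\geq0\text{ for }j\in I(\epsilon),\ \ \epsilon_jx_j>0\text{ for }j\notin I(\epsilon)\}.
\]
Its $j$-th side is $a+1$ or $b+1$ if $j\in I(\epsilon)$, and is $a$ or $b$ otherwise.

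\begin{lemma}\label{lem:pinwheel}
Every nonzero point of $X^k$ lies in exactly one box $B_\epsilon$, and every set $I(\epsilon)$ has even cardinality. The origin lies in $B_\epsilon$ if and only if $I(\epsilon)=\{1,\ldots,k\}$, and this happens if and only if $k$ is even and $\epsilon$ is constant.
\end{lemma}

\begin{lemma}\label{lem:packing}
Let $|X|=n\geq 2$. If pairwise disjoint admissible boxes cover all but $c$ points of $X^k$, then $d((W_n^-)^{\otimes k})\le2c/n^k$.
\end{lemma}

\begin{proof}
Index the rows and columns of $M_n^{\otimes k}$ by $X^k$. For each box choose a unitary as in the definition of admissibility, and extend it by zero. The sum $K$ of these matrices belongs to $\cA_n^{\otimes k}$. Let $e$ be the diagonal projection onto the uncovered points, so that $u=K+e$ is unitary. Elements of $\cA_n^{\otimes k}$ have zero diagonal, so $Pu=K$. Since $\|K\|_2^2=1-c/n^k$, Lemma \ref{lem:dist} applies.
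\end{proof}

\begin{theorem}\label{thm:main}
Let $n\geq9$ be odd. Then
\[
d\big((W_n^-)^{\otimes k}\big)\le4\Big(1-\frac4n\Big)^k,\qquad k\geq1 .
\]
In particular, $W_n^-$ has the AQBP.
\end{theorem}

\begin{proof}
We start with $X_0=\{-4,\ldots,4\}$ and the boxes $B_\epsilon\subset X_0^k$. Suppose that $B_\epsilon$ does not contain the origin. By Lemma \ref{lem:pinwheel}, an even number of its sides equal $5$, the others equal $4$, and at least one equals $4$. Set one side $4$ apart. The remaining sides split into tuples $(5,5)$ and $(4)$, all of which are $2$-admissible. By rules (3) and (4) of Lemma \ref{lem:rules}, $B_\epsilon$ is admissible.

The boxes that avoid the origin are pairwise disjoint. For odd $k$ they miss only the origin. For even $k$ they miss the union of two boxes with $5^k$ points each. In either case at most $2\cdot5^k$ points are left uncovered. By Lemma \ref{lem:packing}, this proves the theorem for $n=9$.

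For $n>9$, let $X$ be the disjoint union of $X_0$ and a set $X_1$ of even cardinality $n-9$. Then $X^k$ is the disjoint union of the sets $X_0^J\times X_1^{J^c}$, $J\subset\{1,\ldots,k\}$. For $J=\emptyset$ this set is an admissible box. For $J\neq\emptyset$, take the boxes just constructed in $X_0^J$ and multiply them by $X_1^{J^c}$. The products are admissible by rules (1) and (3). The number of uncovered points of $X^k$ is at most
\[
\sum_{j=1}^k\binom kj\,2\cdot5^j(n-9)^{k-j}\le2(n-4)^k,
\]
and Lemma \ref{lem:packing} completes the proof.
\end{proof}

\section{The exact distance to the mixed unitary channels}\label{sec:exact}

For $k=1$ and odd $n$, the lower bound $2/n$ of Lemma \ref{lem:dist} is attained (compare \cite{MW,HM2}). We now show that in large dimension this parity obstruction is the only one, for every $k$. Let $\Sigma$ be the set of positive integers of the form $4i+17j$ with integers $i,j\geq0$. It contains $48$, $49$, $50$ and $51$, and hence every integer $r\geq48$.

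\begin{lemma}\label{lem:single}
The tuple $(m)$ is $r$-admissible in each of the following cases:
\begin{enumerate}
\item $r$ is a multiple of $4$ and $m\geq4$;
\item $r\in\Sigma$ and $m\geq16$.
\end{enumerate}
\end{lemma}

\begin{proof}
Even $m$ are covered by Lemma \ref{lem:rules}(1). By Proposition \ref{prop:blocks}, $(5)$ is $4$-admissible. Also $(17)$ is $17$-admissible, because $\cA_{17}\otimes\cA_{17}\subset\cA_{17}\otimes M_{17}$. Adding even numbers by Lemma \ref{lem:rules}(2), we see that $(m)$ is $4$-admissible for odd $m\geq5$ and $17$-admissible for odd $m\geq17$. The same rule allows us to add values of $r$.
\end{proof}

\begin{theorem}\label{thm:exact}
Let $n$ be odd. Assume either that $n\geq17$ and $n\equiv1\pmod 8$, or that $n\geq113$. Then
\[
d\big((W_n^-)^{\otimes k}\big)=
\begin{cases}
0&\text{if $k$ is even},\\
2n^{-k}&\text{if $k$ is odd}.
\end{cases}
\]
The formula for odd $k$ also holds when $n=9$.
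\end{theorem}

\begin{proof}
Write $n=17+2s$, so that $s=0$ or $s\in\Sigma$. We claim that $(n,n)$ is admissible. For $s=0$ this is Proposition \ref{prop:blocks}(3). For $s\in\Sigma$, the tuple $(17)$ is $s$-admissible, so $(17,2s)$ and $(2s,17)$ are admissible by Lemma \ref{lem:rules}(4). The tuples $(17,17)$ and $(2s,2s)$ are admissible too, and Lemma \ref{lem:rules}(2) gives the claim. For even $k$, Lemma \ref{lem:rules}(3) now shows that $\cA_n^{\otimes k}$ contains a unitary. So the distance is zero.

Let $k$ be odd. The lower bound is in Lemma \ref{lem:dist}. For the upper bound take $X=\{-a,\ldots,b\}$, with $(a,b)=(8,n-9)$ under the first assumption on $n$, and $(a,b)=(16,n-17)$ under the second. By Lemma \ref{lem:pinwheel}, the boxes $B_\epsilon$ partition $X^k\setminus\{0\}$, and each has a side $2r\in\{a,b\}$. In the first case $r$ is a multiple of $4$ and all sides are at least $8$. In the second case $r\in\Sigma$ and all sides are at least $16$. By Lemma \ref{lem:single} and rules (3) and (4) of Lemma \ref{lem:rules}, every $B_\epsilon$ is admissible. Lemma \ref{lem:packing} applies with $c=1$.

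For $n=9$ and odd $k$, a covering with $c=1$ was obtained in the proof of Theorem \ref{thm:main}.
\end{proof}

\section{Covariant channels and the Mendl--Wolf family}\label{sec:cov}

A channel $T$ on $M_n$ is \textbf{orthogonally covariant} if it commutes with $\ad(o)$ for every real orthogonal matrix $o$. This class, studied in \cite{MW}, contains the channels $T_{n,\lambda}$.

\begin{corollary}
For odd $n\geq9$, every orthogonally covariant channel on $M_n$ has the AQBP, and the convergence is exponential.
\end{corollary}

\begin{proof}
Under conjugation by $O(n)$, the space $M_n$ splits into three inequivalent irreducible subspaces: the scalars, the traceless symmetric matrices, and $\cA_n$. The Choi operator of a covariant channel $T$ is a convex combination of the three normalized projections. The first two subspaces contain unitaries, namely $1$ and the diagonal matrix of the $n$-th roots of unity. Averaging these over $O(n)$ shows that the first two projections correspond to mixed unitary channels.

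Thus $T=tW_n^-+(1-t)\Psi$ with $\Psi\in\MU(n)$ and $0\le t\le 1$. We may assume that $t>0$. Expanding the tensor power and using Theorem \ref{thm:main},
\[
d(T^{\otimes k})\le\sum_{j=0}^k\binom kj t^j(1-t)^{k-j}\,4\Big(1-\frac4n\Big)^j=4\Big(1-\frac{4t}n\Big)^k.\qedhere
\]
\end{proof}

For the small dimensions we use a general criterion. It combines the reuse of a maximally mixed ancilla, as in \cite{BWGE}, with the idea of hiding a few exceptional factors at random positions, as in the convex split lemma of \cite{ADJ}. The map $T-\delta S_n$ below need not be a multiple of a factorizable channel, and this is what allows us to reach $\lambda=2/27$.

\begin{proposition}\label{prop:fullrank}
Let $T$ be a channel on $M_n$, $n\geq 2$. Suppose that $T\otimes S_r$ is mixed unitary for some $r$, and that $T-\delta S_n$ is completely positive for some $0<\delta<1$. Then $T$ has the AQBP.
\end{proposition}

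\begin{proof}
For $l\geq1$, compose $l$ copies of $T\otimes S_r$ that act on different factors $M_n$ and on the same factor $M_r$. Since $S_r^2=S_r$, the result is $T^{\otimes l}\otimes S_r$, which is therefore mixed unitary.

Fix $m$ with $N=n^m\geq r$, and let $N'=r\lfloor N/r\rfloor$. Tensoring with $S_{N'/r}$, we can write $T^{\otimes l}\otimes S_{N'}$ as a convex combination $\sum_it_i\,\ad(u_i)$ with unitaries $u_i$. Extend each $u_i$ by the identity to a unitary $\tilde u_i$ on $\C^{n^l}\otimes(\C^{N'}\oplus\C^{N-N'})$. With $\theta=N'/N$ we have
\[
(\id\otimes S_N)\circ\Big(\sum_it_i\,\ad(\tilde u_i)\Big)\circ(\id\otimes S_N)=\big(\theta\, T^{\otimes l}+(1-\theta)\,\id\big)\otimes S_N .
\]
Hence $d(T^{\otimes l}\otimes S_n^{\otimes m})\le2r/n^m$ for every $l$. For $k>m$, let $\Theta_k$ be the average of $T^{\otimes(k-m)}\otimes S_n^{\otimes m}$ over all orderings of the $k$ factors. By convexity, $d(\Theta_k)\le2r/n^m$.

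Write $T=\delta S_n+(1-\delta)R$, where $R$ is a channel. Let $R_{k,j}$ be the average of all tensor products of $j$ factors $S_n$ and $k-j$ factors $R$. If $Y$ and $Z$ are independent binomial variables with parameters $(k-m,\delta)$ and $(m,\delta)$, then
\[
T^{\otimes k}=\mathbb E\,R_{k,Y+Z},\qquad \Theta_k=\mathbb E\,R_{k,Y+m}.
\]
The law of $Y$ is unimodal, so its $\ell^1$-distance from the law of $Y+1$ is $2\max_j\mathbb P(Y=j)$. As $0\le Z\le m$, we obtain
\[
\|T^{\otimes k}-\Theta_k\|_{\cb}\le2m\max_j\mathbb P(Y=j)\longrightarrow0\qquad(k\to\infty).
\]
Therefore $\limsup_kd(T^{\otimes k})\le2r/n^m$, and $m$ can be taken arbitrarily large.
\end{proof}

\begin{theorem}\label{thm:family}
Let $n\geq2$ and $0\le\lambda\le1$, with $(n,\lambda)\notin\{(5,0),(7,0)\}$. The following conditions on $T_{n,\lambda}$ are equivalent:
\begin{enumerate}
\item it has the AQBP;
\item it is factorizable;
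\item $n\neq3$ or $\lambda\geq2/27$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{thm:HM} gives (1)$\Rightarrow$(2)$\Rightarrow$(3). Assume (3). We know that $W_n^+$ is mixed unitary, and for even $n$ so is $W_n^-$, by Lemmas \ref{lem:dist} and \ref{lem:rules}(1). So let $n$ be odd and $\lambda<1$. If $\lambda=0$, then $n\geq9$ and Theorem \ref{thm:main} applies.

Let $0<\lambda<1$. Since $S_n=\frac{n+1}{2n}W_n^++\frac{n-1}{2n}W_n^-$, the map $T_{n,\lambda}-\delta S_n$ is completely positive for small $\delta>0$. It remains to check the other hypothesis of Proposition \ref{prop:fullrank}. This goes back to \cite{MW,HM2}, and we include the short argument.

If $n\geq5$, Lemma \ref{lem:single} gives a unitary $u\in\cA_n\otimes M_4$. The Choi operator of $T_u$ is supported on $\cA_n$, so the average of $\ad(g^t)\circ T_u\circ\ad(g)$ over $g\in U(n)$ is $W_n^-$. By \eqref{eq:ancilla}, $W_n^-\otimes S_4$ is mixed unitary, and hence so is $T_{n,\lambda}\otimes S_4$.

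If $n=3$, let $F=\sum_{i,j}e_{ji}\otimes e_{ij}$ and $q=\frac13\sum_{i,j}e_{ij}\otimes e_{ij}$. Then $F$ is a self-adjoint unitary and $q$ is a projection with $Fq=qF=q$. So $u=F-2q$ is unitary, and
\[
T_u(x)=\frac13\sum_{i,j}\ad\big(e_{ji}-\tfrac23e_{ij}\big)(x)=\frac{13}{27}\Tr(x)1-\frac49x^t=T_{3,2/27}(x).
\]
For $\lambda\geq2/27$ the channel $T_{3,\lambda}$ is a convex combination of $T_u$ and $W_3^+$. By \eqref{eq:ancilla}, $T_{3,\lambda}\otimes S_3$ is mixed unitary.
\end{proof}

\begin{remark}
{\rm The two excluded channels are factorizable. Proposition \ref{prop:fullrank} does not apply to them, because their Choi operators are singular. The argument of Theorem \ref{thm:main} does not apply either: for $n=5$ and $n=7$, some of the boxes $B_\epsilon$ have a side $1$ or $3$, and none of our constructions handles such sides.}
\end{remark}

\section{Some explicit constructions}\label{sec:tech}

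It remains to prove Proposition \ref{prop:blocks} and Lemma \ref{lem:pinwheel}. We treat the unitaries of order $5$ first, then the unitary of order $17$, and last the partition into boxes.

\subsection{Two unitaries indexed by $\Z_5$}

Let $\omega=e^{2\pi i/3}$. For a fifth root of unity $\zeta$ put
\[
x=\zeta+\zeta^{-1},\qquad y=\zeta^2+\zeta^{-2},\qquad h(\zeta)=\tfrac12(x+\omega y).
\]
If $\zeta=1$ then $x=y=2$, and otherwise $x+y=xy=-1$. In both cases
\begin{equation}\label{eq:h}
|h(\zeta)|^2=\tfrac14(x^2-xy+y^2)=1.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:blocks}(1)]
We follow \cite{HM2}. Let $\sigma$ be the symmetric circulant matrix on $\Z_5$ with zero diagonal, $\sigma_{pq}=1/2$ for $p-q=\pm1$, and $\sigma_{pq}=\omega/2$ for $p-q=\pm2$. Its eigenvalues are the numbers $h(\zeta)$, so it is unitary. Choose five anticommuting self-adjoint unitaries $\gamma_p\in M_4$, and let $D=\sum_pe_{pp}\otimes\gamma_p$. The unitary
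\[
D(\sigma\otimes1)D=\sum_{p\neq q}\sigma_{pq}\,e_{pq}\otimes\gamma_p\gamma_q
\]
belongs to $\cA_5\otimes M_4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:blocks}(2)]
Let $v:\Z_5\times\Z_5\to M_2$ be the function that is odd in each variable and satisfies
\[
v(1,1)=\frac12\begin{pmatrix}1&0\\0&1\end{pmatrix},\qquad
v(2,2)=\frac12\begin{pmatrix}\omega&0\\0&\bar\omega\end{pmatrix},
\]
\[
v(1,2)=\frac{\sqrt3}2\,e_{12},\qquad v(2,1)=-\frac{\sqrt3}2\,e_{21}.
\]
In particular, $v$ vanishes when either argument is zero. Put
\[
V=\sum_{p+q+r+s=0}e_{pq}\otimes e_{rs}\otimes v(p-q,r-s),
\]
with all indices in $\Z_5$. Since $v$ is odd in each variable, $V\in\cA_5\otimes\cA_5\otimes M_2$.

View $V$ as a matrix over $M_2$ with rows $(p,r)$ and columns $(q,s)$. The rows with $p+r=m$ have nonzero entries only in the columns with $q+s=-m$. It is enough to show that each of these five blocks is unitary. In block $m$ we have $r-s=2m-(p-q)$. So the block, indexed by $p$ and $q$, is circulant. It is unitary if and only if
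\[
\hat v_m(\zeta)=\sum_{j\in\Z_5}v(j,2m-j)\,\zeta^j
\]
is unitary for every fifth root of unity $\zeta$. We compute
\begin{align*}
\hat v_0(\zeta)&=-x\,v(1,1)-y\,v(2,2)
 =-\begin{pmatrix}h(\zeta)&0\\0&\overline{h(\zeta)}\end{pmatrix},\\
\hat v_1(\zeta)&=\zeta\, v(1,1)+\zeta^3v(2,1)+\zeta^4v(1,2)
 =\frac\zeta2\begin{pmatrix}1&\sqrt3\,\zeta^{-2}\\-\sqrt3\,\zeta^2&1\end{pmatrix},\\
\hat v_2(\zeta)&=-\zeta\, v(1,2)+\zeta^2v(2,2)-\zeta^3v(2,1)
 =\frac{\zeta^2}2\begin{pmatrix}\omega&-\sqrt3\,\zeta^{-1}\\ \sqrt3\,\zeta&\bar\omega\end{pmatrix}.
\end{align*}
The first matrix is unitary by \eqref{eq:h}. The other two are unimodular multiples of elements of $SU(2)$. Finally, $v(-j,-j')=v(j,j')$ gives $\hat v_{-m}(\zeta)=\hat v_m(\zeta^{-1})$, which covers $m=-1$ and $m=-2$.
\end{proof}

\subsection{A unitary indexed by $\Z_{17}$}

We combine two known objects: a complex symmetric conference matrix of Paley type (see \cite{Et}), and a cyclic decomposition of a complete graph into $4$-cycles (see \cite{Ko}). They have to be chosen so that opposite edges of each cycle carry conjugate entries.

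\begin{proof}[Proof of Proposition \ref{prop:blocks}(3)]
Let $\chi$ be the quadratic character of $\Z_{17}$. It equals $1$ on $\pm1,\pm2,\pm4,\pm8$, equals $-1$ on $\pm3,\pm5,\pm6,\pm7$, and vanishes at $0$. Let $J$ be the all-ones matrix. The real symmetric matrix $Q=(\chi(p-q))_{p,q}$ satisfies the standard identities $QJ=JQ=0$ and $Q^2=17\cdot 1-J$. Put
\[
c=\frac1{16}\big(J-1+i\sqrt{15}\,Q\big).
\]
This matrix is symmetric and normal, with zero diagonal and off-diagonal entries of modulus $1/4$. Its eigenvalue on the constant vectors is $1$, and its other eigenvalues are $(-1\pm i\sqrt{255})/16$. So $c$ is unitary.

Let $\mathcal C$ consist of the $34$ translates in $\Z_{17}$ of the ordered $4$-cycles
\[
(0,1,3,6)\qquad\text{and}\qquad(0,4,12,7).
\]
Up to sign, the successive differences along these two cycles are $1,2,3,6$ and $4,8,5,7$. Hence every edge of the complete graph on $\Z_{17}$ lies in exactly one member of $\mathcal C$. In both lists $\chi$ takes the values $1,1,-1,-1$, so
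\begin{equation}\label{eq:conj}
c_{rs}=\overline{c_{pq}},\qquad c_{qr}=\overline{c_{ps}}\qquad\text{for }(p,q,r,s)\in\mathcal C.
\end{equation}
With $\beta=\sqrt{15}/4$, define
\[
V=\sum_{\{p,q\}}c_{pq}\,E_{pq}\otimes E_{pq}
+\beta\sum_{(p,q,r,s)\in\mathcal C}\big(E_{pr}\otimes E_{qs}-E_{qs}\otimes E_{pr}\big),
\]
where the first sum runs over unordered pairs of distinct elements. Then $V\in\cA_{17}\otimes\cA_{17}$, and in particular $V^t=V$.

The rows and columns of $V$ are indexed by $\Z_{17}^2$. The first sum has the entry $c_{pq}$ in position $((p,p),(q,q))$ and the entry $-c_{pq}$ in position $((p,q),(q,p))$. The term of the second sum attached to a cycle involves only the eight oriented edges of that cycle. Thus $V$ is block diagonal. One block is indexed by the pairs $(p,p)$ and equals $c$, and there is one $8\times8$ block for each $(p,q,r,s)\in\mathcal C$.

In this $8\times 8$ block, the rows $(p,q),(s,r)$ have nonzero entries only in the columns $(q,p),(r,s)$. The rows $(p,s),(q,r)$ have nonzero entries only in the columns $(s,p),(r,q)$. The corresponding submatrices are
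\[
\begin{pmatrix}-c_{pq}&\beta\\-\beta&-c_{rs}\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}-c_{ps}&-\beta\\ \beta&-c_{qr}\end{pmatrix}.
\]
Both are unitary, by \eqref{eq:conj} and the identity $\frac1{16}+\beta^2=1$. Since $V$ is symmetric, the remaining four rows carry the transposes of these two matrices, in the remaining four columns. Hence $V$ is unitary.
\end{proof}

\subsection{Partitions of a punctured cube}

The rule defining the boxes $B_\epsilon$ is closely related to the pinwheel arrangement of four rectangles around a square, and to the pseudo unique sink orientations of \cite{BG}.

\begin{proof}[Proof of Lemma \ref{lem:pinwheel}]
A point $x$ lies in $B_\epsilon$ if and only if, for $1\le j\le k$,
\[
\epsilon_j=\mathrm{sign}(x_j)\ \text{ when }x_j\neq0,\qquad
\epsilon_j=\epsilon_{j-1}\ \text{ when }x_j=0.
\]
Suppose that $x_l\neq0$. Then $\epsilon_l$ is prescribed, and the remaining conditions determine in turn $\epsilon_{l+1},\ldots,\epsilon_k,\epsilon_1,\ldots,\epsilon_{l-1}$, through the convention $\epsilon_0=(-1)^k\epsilon_k$. Each condition is used exactly once, so there is exactly one solution $\epsilon$.

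Next,
\[
(-1)^{k-|I(\epsilon)|}=\prod_{j=1}^k\epsilon_j\epsilon_{j-1}=\epsilon_0\epsilon_k=(-1)^k,
\]
so $|I(\epsilon)|$ is even. Finally, the origin lies in $B_\epsilon$ exactly when $I(\epsilon)=\{1,\ldots,k\}$, that is, when $\epsilon_0=\epsilon_1=\cdots=\epsilon_k$. This says that $\epsilon$ is constant and $k$ is even.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} C. Anantharaman-Delaroche, \emph{On ergodic theorems for free group actions on noncommutative spaces}, Probab. Theory Related Fields 135 (2006), 520--546.

\bibitem{ADJ} A. Anshu, V. K. Devabathini and R. Jain, \emph{Quantum communication using coherent rejection sampling}, Phys. Rev. Lett. 119 (2017), 120506.

\bibitem{BWGE} P. Boes, H. Wilming, R. Gallego and J. Eisert, \emph{Catalytic quantum randomness}, Phys. Rev. X 8 (2018), 041016.

\bibitem{BG} V. Bosshard and B. G\"artner, \emph{Pseudo unique sink orientations}, preprint, 2017.

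\bibitem{Et} B. Et-Taoui, \emph{Infinite family of equi-isoclinic planes in Euclidean odd dimensional spaces and of complex symmetric conference matrices of odd orders}, Linear Algebra Appl. 556 (2018), 373--380.

\bibitem{HM1} U. Haagerup and M. Musat, \emph{Factorization and dilation problems for completely positive maps on von Neumann algebras}, Comm. Math. Phys. 303 (2011), 555--594.

\bibitem{HM2} U. Haagerup and M. Musat, \emph{An asymptotic property of factorizable completely positive maps and the Connes embedding problem}, Comm. Math. Phys. 338 (2015), 721--752.

\bibitem{Ko} A. Kotzig, \emph{On the decomposition of complete graphs into $4k$-gons}, Mat.-Fyz. \v{C}asopis 15 (1965), 229--233.

\bibitem{LS} L. J. Landau and R. F. Streater, \emph{On Birkhoff's theorem for doubly stochastic completely positive maps of matrix algebras}, Linear Algebra Appl. 193 (1993), 107--127.

\bibitem{MW} C. B. Mendl and M. M. Wolf, \emph{Unital quantum channels -- convex structure and revivals of Birkhoff's theorem}, Comm. Math. Phys. 289 (2009), 1057--1086.

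\bibitem{SVW} J. A. Smolin, F. Verstraete and A. Winter, \emph{Entanglement of assistance and multipartite state distillation}, Phys. Rev. A 72 (2005), 052317.

\bibitem{VW} K. G. H. Vollbrecht and R. F. Werner, \emph{Entanglement measures under symmetry}, Phys. Rev. A 64 (2001), 062307.

\bibitem{WH} R. F. Werner and A. S. Holevo, \emph{Counterexample to an additivity conjecture for output purity of quantum channels}, J. Math. Phys. 43 (2002), 4353--4357.

\end{thebibliography}

\end{document}
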